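# A short proof of global regularity for the root-flow equation in the critical space $H^{1/2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alazard, Lazar and Nguyen proved that Steinerberger's equation on the circle has a global solution, smooth for positive times, for every $H^{1/2}$ datum with positive infimum. We give a short, self-contained proof based on Rouché's theorem and the conformal invariance of the Dirichlet integral. It also gives analyticity and an exact energy identity. One clause of their theorem as printed, membership in $L^2_t\dot H^1_x$, is false in general. We determine exactly the data for which it holds and give a counterexample. Every other assertion is proved in the stated form or a stronger one.

## 1. Introduction

Let $\mathbb S=\mathbb R/2\pi\mathbb Z$. Let $H$ be the Hilbert transform, $He^{inx}=-i\operatorname{sgn}(n)e^{inx}$, so that $\Lambda=\partial_xH=(-\partial_x^2)^{1/2}$. Write $\|v\|_{\dot H^s}^2=\int_{\mathbb S}|\Lambda^sv|^2dx$. Infima of measurable functions are essential infima. We study

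$$
\partial_tu+\frac1\pi\,\partial_x\arctan\frac{Hu}{u}=0,\qquad u(0)=u_0. \tag{1}
$$

Steinerberger [11] introduced this equation to describe the roots of polynomials under repeated differentiation.

### Previous results

Granero-Belinchón [6] proved local existence in $H^2$, and global existence under a smallness condition in a Wiener space. Kiselev and Tan [8] proved global well-posedness for positive data in $H^s$, $s>3/2$, by a nonlocal maximum principle for moduli of continuity.

The critical case is due to Alazard, Lazar and Nguyen. Their Theorem 1.1, which we quote from the arXiv version of [1], states that for every $u_0\in H^{1/2}(\mathbb S)$ with $\inf u_0>0$ there is a global solution with the following properties.

**(A)** $u\in C([0,\infty);\dot H^{1/2})$, and
$$
\sup_{t>0}\|u(t)\|_{\dot H^{1/2}}^2+\int_0^\infty\!\!\int_{\mathbb S}\frac{u\,|\Lambda u|^2}{u^2+(Hu)^2}\,dx\,dt\le10\,\|u_0\|_{\dot H^{1/2}}^2 .
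$$

**(B)** $u\in C^\infty((0,\infty)\times\mathbb S)$, and for all $s,\varepsilon>0$ there is a constant $C$ such that
$$
\sup_{t>0}t^{s+\varepsilon}\|u(t)\|_{\dot H^{1/2+s}}\le C\|u_0\|_{\dot H^{1/2}} .
$$

**(C)** $\inf u(t)\ge\inf u_0$ for $t>0$.

**(D)** $u\in L^2((0,\infty);\dot H^1)$.

Their proof is, to my knowledge, the only one available. It uses a viscous approximation, weighted commutator estimates on a time interval depending on the profile of $u_0$, a compactness argument and higher-order energy estimates. It then invokes the Kiselev–Tan theorem to continue the solution. In place of (D), the argument in [1, §3.3] yields $L^p_t\dot H^1_x$ for $p<2$, and [1, Remark 1.2] notes that the dissipation in (A) does not control the norm in (D).

Uniqueness is proved in [1] for data in $H^s$, $s>1/2$. More recently, Bertucci and Pesce [3] proved existence and uniqueness of viscosity solutions of the integrated equation for arbitrary probability measures as data.

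### Results

Given $u_0\in H^{1/2}(\mathbb S)$ with positive infimum, put

$$
c=\inf u_0,\qquad m=\frac1{2\pi}\int_{\mathbb S}u_0\,dx,\qquad E=\|u_0\|_{\dot H^{1/2}},\qquad \kappa=\frac{c}{\pi m^2+E^2}.
$$

Let $\ell(y)=1+\log(1+1/y)$. The function $y\ell(y)$ has derivative $\ell(y)-1/(1+y)>0$ and maps $(0,\infty)$ onto itself. So the relation

$$
2\rho\,\ell(\rho)=\kappa t \tag{2}
$$

defines an increasing homeomorphism $\rho=\rho(t)$ of $(0,\infty)$.

**Theorem 1.** *Let $u_0\in H^{1/2}(\mathbb S)$ and $c=\inf u_0>0$. Then (1) has a solution $u\in C([0,\infty);H^{1/2})$ which is real-analytic on $(0,\infty)\times\mathbb S$ and satisfies $u\ge c$. For all $t,s,\varepsilon>0$,*

$$
\|u(t)\|_{\dot H^{1/2}}^2+\frac1\pi\int_0^t\!\!\int_{\mathbb S}\frac{u\,\big(|\Lambda u|^2+|\partial_xu|^2\big)}{u^2+(Hu)^2}\,dx\,d\tau=E^2, \tag{3}
$$

$$
\big\|e^{\rho(t)\Lambda}u(t)\big\|_{\dot H^{1/2}}\le E, \tag{4}
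$$

$$
t^{s+\varepsilon}\|u(t)\|_{\dot H^{1/2+s}}\le C_{s,\varepsilon}\,\kappa^{-s-\varepsilon}E, \tag{5}
$$

*where $C_{s,\varepsilon}$ depends only on $s$ and $\varepsilon$. Moreover, $u\in L^p((0,\infty);\dot H^1)$ for $1\le p<2$, and $u\in L^2((t_0,\infty);\dot H^1)$ for every $t_0>0$.*

This gives (A), with $1+\pi$ in place of $10$, as well as (B) and (C).

The constant in (B) is chosen after $u_0$, and it must depend on $u_0$. Indeed, the symmetry $u\mapsto\lambda u(t/\lambda,x)$ multiplies the best constant in (B) by $\lambda^{s+\varepsilon}$. It replaces $\kappa$ by $\kappa/\lambda$, so (5) has the correct scaling.

The next theorem settles (D). Let $\mathbb D$ be the unit disc and $dA$ the area measure. Let $f_0$ be the holomorphic extension of $u_0+iHu_0$ to $\mathbb D$. By a *weak solution* on $[0,T)$ we mean a weakly continuous map $v:[0,T)\to L^2(\mathbb S)$ such that $v(0)=u_0$, each $v(t)$ is positive almost everywhere, and (1) holds in distributions.

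**Theorem 2.** *Let $u_0$ and $u$ be as in Theorem 1.*

*(a) Every weak solution with datum $u_0$ coincides with $u$.*

*(b) With both sides possibly infinite,*
$$
\int_0^\infty\|u(t)\|_{\dot H^1}^2\,dt=\frac\pi2\int_{\mathbb D}\frac{|f_0|^2}{\operatorname{Re}f_0}\,|f_0'|^2\,dA. \tag{6}
$$
*In particular, (D) holds if $u_0$ and $Hu_0$ are bounded, for example if $u_0\in H^s$ with $s>1/2$.*

*(c) For every $\delta>0$ there is a datum with $1\le u_0\le1+\delta$ and $\|u_0\|_{\dot H^{1/2}}^2=\pi\delta$ for which no weak solution belongs to $L^2((0,T);\dot H^1)$, for any $T>0$.*

### What is new and what is borrowed

Complex characteristics are a known tool. Castro and Córdoba [5] used them for $\partial_tu+\partial_x(uHu)=0$. On the line, the link between (1) and a complex Burgers equation appears in Shlyakhtenko–Tao [10] and in Martínez-Finkelshtein–Rakhmanov [9], who solve the latter by characteristics near infinity.

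On the circle, Kabluchko [7] identified the limiting distribution of roots as a free multiplicative convolution and deduced a formal solution of (1). Formula (10) below is the subordination form of that solution. Univalent inverses of maps $w\mapsto we^{h(w)}$ are standard in free probability [2, 4, 12].

The new contribution is the derivation of the critical theory from this representation. One Cauchy–Schwarz inequality shows that the backward characteristic map sends a disc *larger* than $\mathbb D$ injectively into a disc *smaller* than $\mathbb D$. Global existence and all the smoothing estimates follow at once, with no approximation, commutator estimate or continuation argument. To my knowledge, (3), (4), (6) and the counterexample are also new. In view of [3], I claim no priority for uniqueness. Its short proof is included to make the counterexample conclusive.

The proofs use only textbook analysis, and no result from the papers cited above.

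## 2. Proof of Theorem 1

For real $v\in L^2(\mathbb S)$ with Fourier series $\sum\hat v(n)e^{inx}$, set

$$
\mathcal Av(z)=\hat v(0)+2\sum_{n\ge1}\hat v(n)z^n .
$$

This is the unique holomorphic function on $\mathbb D$ that is real at $0$ and whose real part is the Poisson integral of $v$. Its boundary values are $v+iHv$. If $\mathcal Av=\sum b_nz^n$, Parseval's identity gives

$$
\|v\|_{\dot H^s}^2=\pi\sum_{n\ge1}n^{2s}|b_n|^2,\qquad
\int_{|z|<R}|(\mathcal Av)'|^2\,dA=\pi\sum_{n\ge1}n|b_n|^2R^{2n}, \tag{7}
$$

the latter whenever the power series converges in $|z|<R$. Throughout, a prime denotes the complex derivative.

### Step 1. A growth bound

Write $f_0=\mathcal Au_0=m+\sum_{n\ge1}a_nw^n$. Positivity of the Poisson kernel gives $\operatorname{Re}f_0\ge c$. For $y>0$ and $|w|\le e^{-y}$, Cauchy–Schwarz gives

$$
|f_0(w)|^2\le\Big(m^2+\sum_{n\ge1}n|a_n|^2\Big)\Big(1+\sum_{n\ge1}\frac{e^{-2ny}}n\Big)\le\Big(m^2+\frac{E^2}\pi\Big)\ell(y),
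$$

because the last sum equals $\log\big(1+1/(e^{2y}-1)\big)$.

Put $g=1/(\pi f_0)$. On $\mathbb D$ we have $|g|\le1/(\pi c)$ and $\operatorname{Re}g\ge c/(\pi|f_0|^2)>0$. Taking $y=\rho=\rho(t)$ and using (2), we get

$$
t\operatorname{Re}g(w)\ge\frac{\kappa t}{\ell(\rho)}=2\rho\qquad\text{for }|w|\le e^{-\rho}. \tag{8}
$$

### Step 2. The solution

Let $t>0$ and $|z|<e^{\rho}$. On the circle $|w|=e^{-\rho}$, (8) gives $|ze^{-tg(w)}|<e^{-\rho}=|w|$. By Rouché's theorem,

$$
G(t,z,w)=w-ze^{-tg(w)}
$$

has exactly one zero $w=\omega_t(z)$ in $|w|<e^{-\rho}$, and this zero is simple.

The implicit function theorem continues the zero analytically to nearby $(t,z)$. Since $\rho$ is continuous, the continued zero stays in $|w|<e^{-\rho(t)}$, so it equals $\omega_t(z)$. Thus $\omega_t(z)$ is real-analytic in $(t,z)$ and holomorphic in $z$. Clearly $\omega_t(0)=0$. Since $z$ is recovered from $w=\omega_t(z)$ as $z=we^{tg(w)}$,

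$$
\omega_t:\{|z|<e^{\rho}\}\longrightarrow\{|w|<e^{-\rho}\}\quad\text{is injective.} \tag{9}
$$

Define

$$
f(t,z)=f_0(\omega_t(z)),\qquad u(t,x)=\operatorname{Re}f(t,e^{ix}). \tag{10}
$$

Then $u$ is real-analytic on $(0,\infty)\times\mathbb S$, and $u\ge c$. Since $f(t,0)=m$ is real, $f(t,\cdot)=\mathcal Au(t)$. In particular, $u(t)$ has mean $m$, and $f=u+iHu$ on the unit circle.

We have $\partial_tG+zg(w)\,\partial_zG=0$. Implicit differentiation therefore gives $\partial_t\omega+zg(\omega)\,\omega'=0$. Multiplying by $f_0'(\omega)$, we obtain

$$
\partial_tf+\frac{zf'}{\pi f}=0. \tag{11}
$$

At $z=e^{ix}$,

$$
\partial_x\arctan\frac{Hu}u=\partial_x\operatorname{Im}\log f=\operatorname{Im}\frac{izf'}f=\operatorname{Re}\frac{zf'}f .
$$

So the real part of (11) is equation (1).

### Step 3. Smoothing

Write $f(t,z)=\sum b_n(t)z^n$. By (9), we may change variables $w=\omega_t(z)$, with Jacobian $|\omega_t'|^2$. With (7), this gives

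$$
\pi\sum_{n\ge1}n|b_n(t)|^2e^{2n\rho}
=\int_{|z|<e^\rho}|f_0'(\omega_t)|^2\,|\omega_t'|^2\,dA
\le\int_{\mathbb D}|f_0'|^2\,dA=E^2 .
$$

This is (4). It implies $\|u(t)\|_{\dot H^{1/2+s}}\le E\sup_{n\ge1}n^se^{-n\rho}$. By (2), for $n\ge1$,

$$
(\kappa t)^{s+\varepsilon}n^se^{-n\rho}\le
2^{s+\varepsilon}\,\Big[\rho^\varepsilon\ell(\rho)^{s+\varepsilon}e^{-\rho/2}\Big]\,\Big[(n\rho)^se^{-n\rho/2}\Big].
$$

Both brackets are bounded uniformly in $\rho>0$ and $n\ge1$, which proves (5).

The integrability statements follow from (5) with $s=1/2$. Near $t=0$, choose $\varepsilon$ with $p(\frac12+\varepsilon)<1$. For $t\ge t_0$, choose $\varepsilon=1$.

### Step 4. The initial datum

For $z\in\mathbb D$ we have $\omega_t(z)=ze^{-tg(\omega_t(z))}$, and $g$ is bounded. Hence $\omega_t(z)\to z$ uniformly as $t\to0$. Therefore $f(t,\cdot)\to f_0$ locally uniformly in $\mathbb D$, and $b_n(t)\to a_n$ for each $n$.

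By (4), $\|u(t)\|_{\dot H^{1/2}}\le E$, so $u(t)\to u_0$ weakly in $\dot H^{1/2}$. Consequently

$$
\|u(t)-u_0\|_{\dot H^{1/2}}^2\le2E^2-2\langle u(t),u_0\rangle_{\dot H^{1/2}}\longrightarrow0 .
$$

The mean is constant, so $u\in C([0,\infty);H^{1/2})$ with $u(0)=u_0$.

### Step 5. The energy identity

For $t>0$, the function $f$ is smooth across the unit circle $z=e^{ix}$. By (7), Parseval's identity and (11),

$$
\frac d{dt}\|u\|_{\dot H^{1/2}}^2
=2\pi\operatorname{Re}\sum_{n\ge1}\dot b_n\,\overline{nb_n}
=\operatorname{Re}\int_{\mathbb S}\partial_tf\;\overline{zf'}\,dx
=-\frac1\pi\int_{\mathbb S}\operatorname{Re}\Big(\frac1f\Big)|f'|^2\,dx .
$$

On the circle,

$$
\operatorname{Re}\frac1f=\frac u{u^2+(Hu)^2},\qquad |f'|^2=|\partial_x(u+iHu)|^2=|\partial_xu|^2+|\Lambda u|^2 .
$$

Integrate over $[t_0,t]$ and let $t_0\to0$, using Step 4 and monotone convergence. This gives (3) and completes the proof of Theorem 1. ∎

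## 3. Proof of Theorem 2

### (a) Uniqueness

Let $v$ be a weak solution on $[0,T)$. Put $F(t,\cdot)=\mathcal Av(t)$ and $\theta=\arctan(Hv/v)$. The equation and weak continuity give

$$
\hat v(t,n)=\hat u_0(n)-\frac{in}\pi\int_0^t\hat\theta(\tau,n)\,d\tau. \tag{12}
$$

Since $v(t)>0$, we have $\operatorname{Re}F>0$ and $|\hat v(t,n)|\le\hat v(t,0)=m$. The coefficients are continuous in $t$, so $F$ and $F'$ are continuous on $[0,T)\times\mathbb D$.

For each $t$, the harmonic function $\operatorname{Im}\log F$ is bounded by $\pi/2$. By Fatou's theorem on radial limits, $F$ tends to $v+iHv$ almost everywhere on the circle, so $\operatorname{Im}\log F$ tends to $\theta$. A bounded harmonic function is the Poisson integral of its radial limits. Hence $\mathcal A\theta+i\log F$ is constant in $z$.

Multiply (12) by $2z^n$ and sum over $n\ge1$, which is allowed because $|\hat\theta|\le\pi/2$. We obtain

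$$
F(t,z)-f_0(z)=-\frac{iz}\pi\int_0^t(\mathcal A\theta)'\,d\tau=-\int_0^t\frac{zF'}{\pi F}\,d\tau .
$$

Thus $F$ is $C^1$ on $[0,T)\times\mathbb D$ and solves (11).

Fix $t\in(0,T)$ and $z\in\mathbb D$. Let $w=\omega_t(z)$ and $\zeta(\tau)=we^{\tau g(w)}$ for $0\le\tau\le t$. This curve runs from $w$ to $z$. Its modulus is nondecreasing, so it stays in $\mathbb D$. The function $h(\tau)=F(\tau,\zeta(\tau))-f_0(w)$ satisfies $h(0)=0$ and

$$
\dot h=\frac{\zeta F'}\pi\Big(\frac1{f_0(w)}-\frac1F\Big)=\frac{\zeta F'}{\pi f_0(w)F}\;h .
$$

This is a linear equation with a continuous coefficient on $[0,t]$, so $h\equiv0$. Therefore $F(t,z)=f_0(w)=f(t,z)$, and $v=u$.

### (b) The $L^2_t\dot H^1_x$ identity

On the right half-plane, let $\phi(\zeta)=|\zeta|^2/\operatorname{Re}\zeta=1/\operatorname{Re}(1/\zeta)$. Let $I_0=\int_{\mathbb D}\phi(f_0)|f_0'|^2\,dA\in[0,\infty]$. For $t>0$, put

$$
I(t)=\int_{\mathbb D}\phi(f)\,|f'|^2\,dA=\int_{\omega_t(\mathbb D)}\phi(f_0)\,|f_0'|^2\,dA .
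$$

The second expression and (9) show that $I(t)$ is finite, that $I(t)\le I_0$, and that $I(t)\to0$ as $t\to\infty$. The first expression, Step 4 and Fatou's lemma give $\liminf_{t\to0}I(t)\ge I_0$. So $I(t)\to I_0$ as $t\to0$.

Let $\partial_z$ and $\partial_\zeta$ denote Wirtinger derivatives. Since $f$ is holomorphic in $z$ and $\phi$ is real,

$$
\begin{aligned}
\partial_t\big(\phi(f)|f'|^2\big)
&=2\operatorname{Re}\Big((\partial_\zeta\phi)(f)\,\partial_tf\,|f'|^2+\phi(f)\,\partial_tf'\,\overline{f'}\Big)\\
&=2\operatorname{Re}\,\partial_z\big(\phi(f)\,\partial_tf\,\overline{f'}\big).
\end{aligned}
$$

For a smooth complex-valued $V$, the divergence theorem reads $\int_{\mathbb D}2\operatorname{Re}\partial_zV\,dA=\int_{\mathbb S}\operatorname{Re}(V\bar z)\,dx$. With (11), it gives

$$
\frac{dI}{dt}=\int_{\mathbb S}\phi(f)\operatorname{Re}\big(\partial_tf\,\overline{zf'}\big)\,dx
=-\frac1\pi\int_{\mathbb S}|f'|^2\,dx=-\frac2\pi\|u\|_{\dot H^1}^2 .
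$$

Integrating over $(0,\infty)$ proves (6). If $u_0$ and $Hu_0$ are bounded, then so is $f_0$, and $I_0\le c^{-1}\|f_0\|_\infty^2E^2<\infty$.

### (c) The counterexample

The domain

$$
\Omega=\Big\{\xi+i\eta:\ \eta\in\mathbb R,\quad 1<\xi<1+\frac\delta{1+\eta^2}\Big\}
$$

is simply connected and has area $\pi\delta$. Let $f_0=\sum a_nz^n$ be a Riemann map of $\mathbb D$ onto $\Omega$ with $f_0(0)=1+\delta/2$. Then

$$
\pi\sum_{n\ge1}n|a_n|^2=\int_{\mathbb D}|f_0'|^2\,dA=\pi\delta .
$$

So $u_0=\operatorname{Re}\sum a_ne^{inx}$ belongs to $H^{1/2}$, with $\mathcal Au_0=f_0$ and $\|u_0\|_{\dot H^{1/2}}^2=\pi\delta$. It is the $L^2$ limit of $\operatorname{Re}f_0(re^{ix})$ as $r\uparrow1$, so $1\le u_0\le1+\delta$. On the other hand, changing variables by $f_0$ gives

$$
I_0=\int_\Omega\frac{\xi^2+\eta^2}{\xi}\,d\xi\,d\eta\ \ge\ \frac\delta{1+\delta}\int_{\mathbb R}\frac{\eta^2}{1+\eta^2}\,d\eta=\infty .
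$$

By (6), $\int_0^\infty\|u\|_{\dot H^1}^2dt=\infty$. By Theorem 1, the integral over $(T,\infty)$ is finite for every $T>0$, so the integral over $(0,T)$ is infinite. By (a), there is no other weak solution. ∎
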